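# Rank one propagation in Hida families: a direct proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vigni's theorem states that, under two standard conjectures, analytic rank one propagates from a newform of weight $k\ge4$ to almost all members of its Hida family with trivial character. We give a proof that uses no big Heegner points, no quoted specialization theorem and no Selmer groups. We interpolate the powers of one quadratic form and then take a $3\times3$ determinant. The non-CM and residual irreducibility hypotheses are not needed.

The statement needs a correction: one form controls the weights $\kappa\equiv k \pmod{2(p-1)}$. An explicit example shows that the printed conclusion can fail for all the remaining weights. A second starting form recovers the whole printed conclusion.

## 1. Results

### Setting

Fix embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and $\overline{\mathbb Q}_p$. Let $f\in S_k(\Gamma_0(N))$ be a newform with $k\ge4$ and $N\ge3$, ordinary at a prime $p\nmid 2N$.

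Its Hida family [Hi] is a series $\mathbf f=\sum\mathbf a_nq^n\in R[[q]]$ with $\mathbf a_p\in R^\times$. Here $(R,\mathfrak m)$ is a local domain, finite and flat over $\Lambda=\mathbb Z_p[[1+p\mathbb Z_p]]$. Let $X$ be the set of continuous homomorphisms $\nu:R\to\overline{\mathbb Q}_p$ such that $\nu([\gamma])=\gamma^{\kappa-2}$ on $1+p\mathbb Z_p$, for a weight
$$\kappa=2r+2=k+j(p-1)\ge4,\qquad j\in\mathbb Z .$$
For $\nu\in X$, the series $\nu(\mathbf f)$ is the ordinary $p$-stabilization of a newform $f_\nu\in S_\kappa(\Gamma_0(N))$. We have $f=f_{\nu_0}$ for some $\nu_0$. Write $X=X^+\sqcup X^-$ according as $j$ is even or odd. "Almost all" means all but finitely many.

Let $K$ be an imaginary quadratic field in which all primes dividing $Np$ split, with discriminant $d$ and character $\varepsilon$. A newform $g$ of level $N$ and weight at least $4$ has a Heegner cycle $z_g$ over $K$, with $p$-adic Abel–Jacobi image $\xi_g$ (see §2). Consider these hypotheses.

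- **(R)** $r_{\rm an}(f)=1$ and $L(f\otimes\varepsilon,k/2)\ne0$.
- **(AJ)** If $z_f\neq0$, then $\xi_f\ne0$.
- **(H)** For $\nu\in X$, if $z_{f_\nu}\ne0$, then its Gillet–Soulé height is nonzero.

When $r_{\rm an}(f)=1$, a field $K$ satisfying (R) exists by [BFH]. Hypothesis (AJ) is Assumption 3.12 of [V]. Hypothesis (H) follows from the positive definiteness in Assumption 3.20 of [V].

**Theorem 1.**

(a) *Under (R), (AJ) and (H), we have $r_{\rm an}(f_\nu)=1$ for almost all $\nu\in X^+$.*

(b) *If these hypotheses also hold for one form $f_{\nu_1}$ with $\nu_1\in X^-$, possibly with another field $K$, then $r_{\rm an}(f_\nu)=1$ for almost all $\nu\in X$.*

(c) *Unconditionally, if $r_{\rm an}(f)=1$ and $\left(\frac{-N}{p}\right)=-1$, then $r_{\rm an}(f_\nu)$ is even for every $\nu\in X^-$.*

### Previous results and the correction

Greenberg [G] conjectured that analytic ranks in a Hida family are almost always as small as the root numbers allow. Vigni [V0] proved a conditional propagation theorem from weight $2$ to weights $\kappa\equiv2\pmod{2(p-1)}$, for square-free $N$.

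His Theorem 3.22 in [V] starts from weight $k\geq4$. It also assumes that $f$ is non-CM and residually irreducible. It asserts the conclusion of (b) without the second starting form.

**I do not prove that assertion as printed: it is incompatible with the conjectures it assumes.** Section 6 gives a non-CM, residually irreducible form of rank one to which (c) applies.

The gap is in [V, §2.2.3]. At $\nu\in X^-$, the critical twist of the big Galois representation specializes to the self-dual representation of $f_\nu$ *twisted by the quadratic character of conductor $p$*; see (3) below. So the argument of [V] applies only to $X^+$. Part (a) proves that case under weaker hypotheses.

When $\left(\frac{-N}p\right)=1$, Greenberg's conjecture does predict rank one on almost all of $X^-$. I prove this only with the second starting form in (b). The existence of a rank one member in $X^-$ is of course necessary.

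### What is simpler

Both proofs use the existence of the Hida family, the classical theory of Heegner cycles, and Zhang's formula. The proof in [V] also uses the following, none of which is used here:

- Howard's construction of big Heegner points in a tower of Jacobians [Ho];
- the specialization theorem of Castella [C] and Ota [O], which Castella deduces from a two-variable explicit reciprocity law;
- the Mazur–Tilouine freeness theorem, and torsion-freeness of the big Galois cohomology group;
- Nekovář's extended Selmer groups, their finiteness and specialization properties, and the local conditions satisfied by Howard's classes.

Section 3 replaces the first two items by a computation on one curve of level $Np$. Section 4 replaces the last two by linear algebra. A reader willing to quote the interpolation theorem, as [V] does, can skip §3.

Several ideas are borrowed. Interpolation of Heegner classes through their coefficient sheaves appears, in greater generality, in work of Disegni [Di] and Jetchev–Loeffler–Zerbes [JLZ]. Homogeneous functions of variable weight and $p$-adic powers of a quadratic form appear in [GS] and [BD]. Step 2 of §3 is Hida's contraction argument. Howard [Ho, Remark 2.1.4] notes that the sign can depend on the choice of critical twist. What is new is the short, direct proof of Theorem 1, its weaker hypotheses, and the correction to [V].

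## 2. Notation and classical inputs

Let $Y/\mathbb Q$ be the moduli curve of elliptic curves $E$ with full level $N$ structure. Let $Y'$ classify, in addition, a subgroup $C\subset E$ of order $p$. We omit level $N$ structures from the notation and carry them along quotient maps. Let $B\subset{\rm GL}_2(\mathbb Z/N)$ be the stabilizer of the first axis, so that $Y/B=Y_0(N)$ and $Y'/B=Y_0(Np)$.

**Divisors with coefficients.** Let $\mathcal F$ be a lisse $\mathbb Z_p$-sheaf on $Y$, or an increasing union of finite ones. Put $H(\mathcal F)=H^1(Y_{\overline{\mathbb Q}},\mathcal F(1))$. The curve is affine, so $H^2$ vanishes and $H$ is right exact. For a finite $G_K$-stable set $Z$ of points, the Gysin sequence is
$$0\to H(\mathcal F)\to H^1(Y_{\overline{\mathbb Q}}\smallsetminus Z,\mathcal F(1))\to\bigoplus_{x\in Z}\mathcal F_x\to0 .$$
Thus a $G_K$-invariant finite sum $h=\sum[x,F_x]$, with $F_x\in\mathcal F_x$, has a boundary class
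$$\delta(h)\in H^1(K,H(\mathcal F)).$$
The same holds on $Y'$. The map $\delta$ commutes with maps of sheaves, and with pullback and trace along finite étale maps. It therefore commutes with all the correspondences below, which we specify by their action on the symbols $[x,F]$.

**Polynomial coefficients.** Write ${\rm Ta}(E)$ for the $p$-adic Tate module and $\chi$ for the cyclotomic character. Let $\mathcal L_r$ be the sheaf of homogeneous polynomials of degree $2r$ on ${\rm Ta}(E)$, with coefficients in $\mathbb Z_p$, twisted by $\chi^r$.

For a finite subgroup $D\subset E$, let $\varphi_D:E/D\to E$ be the dual of the quotient map, and put $F_D=F\circ\varphi_D$. For primes $\ell\nmid N$, the Hecke operator on $Y$ is
$$T_\ell[E,F]=\sum_{|D|=\ell}[E/D,F_D].$$
For $\ell\ne p$ the same formula, carrying $C$ along, defines $T_\ell$ on $Y'$. On $Y'$ we also have
$$U[E,C,F]=\sum_{|D|=p,\ D\ne C}[E/D,\ E[p]/D,\ F_D],$$
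which commutes with $B$ and the $T_\ell$. The two degeneracy maps to $Y$ are
$$\pi_1[E,C,F]=[E,F],\qquad \pi_2[E,C,F]=[E/C,F_C].$$
Dividing by $D$ and then by $E[p]/D$ is multiplication by $p$. It multiplies $F$ by $p^{2r}$ and changes the level structure by an element of $B$. So, on $B$-coinvariants,
$$\pi_1U=T_p\pi_1-\pi_2,\qquad \pi_2U=p^{2r+1}\pi_1. \tag{1}$$

**Heegner cycles.** Choose an ideal $\mathfrak N$ with $\mathcal O_K/\mathfrak N\simeq\mathbb Z/N$. Let $Z\subset Y(\overline{\mathbb Q})$ be the finite set of points for which ${\rm End}(E)=\mathcal O_K$ and the first basis vector generates $E[\mathfrak N]$. The action of $\mathcal O_K$ is normalized on the tangent space. The set $Z$ is stable under $B$ and $G_K$.

Fix a generator of $\mathbb Z_p(1)$, so that the Weil pairing $e$ takes values in $\mathbb Z_p$. For $E\in Z$, define a quadratic form on ${\rm Ta}(E)$ by
$$Q_E(v)=e(v,\sqrt d\,v).$$
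For $\sigma\in G_K$ it satisfies
$$Q_{\sigma E}(\sigma v)=\chi(\sigma)Q_E(v). \tag{2}$$
Hence $h_r=\sum_{E\in Z}[E,Q_E^r]$ is an invariant divisor with coefficients in $\mathcal L_r$.

Let $g\in S_{2r+2}(\Gamma_0(N))$ be a newform, with $r\geq1$. For $E\in Z$, the fibre $E^{2r}$ of the Kuga–Sato variety contains the cycle
$$\big({\rm graph}(\sqrt d)-E\times0-|d|\,(0\times E)\big)^r .$$
Antisymmetrize it under permutations of the $2r$ factors, sum over $Z$, and apply the Hecke projector for $g$. The result is $z_g$. Up to nonzero normalizing constants, this is the cycle used by Nekovář, Zhang and Vigni.

We use three classical facts. Each concerns a single weight.

**(F1) Eichler–Shimura, Atkin–Lehner and Deligne** [AL, De]. Call the *$g$-quotient* of $H(\mathcal L_r)\otimes\overline{\mathbb Q}_p$ the largest quotient on which $B$ acts trivially and $T_\ell=a_\ell(g)$ for all $\ell\nmid Np$.

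On $Y$, it is the two-dimensional self-dual Galois representation $V_g$ of $g$, and $T_p$ acts on it by $a_p(g)$. It is pure of weight $-1$, so $V_g^{G_K}=0$. On $Y'$, the map $(\pi_1,\pi_2)$ identifies the $g$-quotient with $V_g\oplus V_g$, corresponding to the oldforms $g(z)$ and $g(pz)$.

**(F2) The Abel–Jacobi image** ([N, Ch. II]; see also [JLZ, §§3.4–3.5]). The Abel–Jacobi image of a cycle supported in fibres is the Gysin boundary of its classes in those fibres. For the cycle above, these classes are a fixed nonzero multiple of $Q_E^r$. Thus, after rescaling, $\xi_g$ is the image of $\delta(h_r)$ in $H^1(K,V_g)$.

**(F3) Zhang's formula** [Z, Corollary 0.3.2]. Put $L(g/K,s)=L(g,s)L(g\otimes\varepsilon,s)$. Then $L'(g/K,r+1)$ is a nonzero constant times the Gillet–Soulé height $\langle z_g,z_g\rangle$.

## 3. Interpolating $Q^r$

For an $R$-module $M$, write $M_\nu=M\otimes_{R,\nu}\overline{\mathbb Q}_p$.

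**Proposition 2.** *There are a finitely generated $R$-module $M$ with a linear $G_K$-action, and a class $c\in H^1(K,M)$, with the following property. For every $\nu\in X^+$, of weight $2r+2$, there is a $G_K$-isomorphism $M_\nu\simeq V_{f_\nu}$ under which*
$$c_\nu=(\nu(\mathbf a_p)-p^r)^2\,\xi_{f_\nu}.$$

The factor is nonzero, since $\nu(\mathbf a_p)$ is a unit and $r\ge1$. Up to normalization, it is the Euler factor in [C, Theorem A].

*Proof.* Write $a=\omega(a)\langle a\rangle$ for the Teichmüller decomposition of $a\in\mathbb Z_p^\times$. Define a character $\Theta:\mathbb Z_p^\times\to R^\times$ by $\Theta(a)=\omega(a)^{k/2-1}[\langle a\rangle^{1/2}]$. Then
$$\nu(\Theta(a))=a^r\left(\frac ap\right)^{j}\qquad(\nu\in X). \tag{3}$$
For $\nu\in X^+$ this is $a^r$. So $\Theta\circ Q_E$ interpolates $Q_E^r$ wherever $Q_E$ takes unit values.

**Step 1: the divisor.** For a point $(E,C)$ of $Y'$, put
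$$S(E,C)=\{v\in{\rm Ta}(E): v\bmod p\notin C\}.$$
Let $A$ be a finite quotient ring of $R$. Let $\mathcal C_A$ be the sheaf on $Y'$ whose stalk consists of the locally constant functions
$$F:S(E,C)\to A,\qquad F(av)=\Theta(a)^2F(v)\quad(a\in\mathbb Z_p^\times),$$
twisted by $\Theta\circ\chi$. It is the union of the finite subsheaves $\mathcal C_A^{(n)}$ of functions that depend only on $v\bmod p^n$.

Choose a basis $e_1,e_2$ of ${\rm Ta}(E)$ with $e_2\bmod p\in C$. Then $F$ amounts to an arbitrary locally constant function $F(t)=F(e_1+te_2)$ of $t\in\mathbb Z_p$. In particular, $\mathcal C_A\otimes_AA'=\mathcal C_{A'}$ for every quotient $A'$ of $A$.

If $|D|=p$, then $\varphi_D$ has kernel $E[p]/D$ and maps $(E/D)[p]$ onto $D$. Therefore
$$v\in S(E/D,E[p]/D)\ \Longrightarrow\ \varphi_D(v)\bmod p\ \text{ generates }D. \tag{4}$$
So the formula for $U$ makes sense on $\mathcal C_A$. So do the actions of $B$ and of the $T_\ell$ with $\ell\nmid Np$.

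Write $p\mathcal O_K=\mathfrak p\bar{\mathfrak p}$ and let $E\in Z$. The value $Q_E(v)$ is a unit exactly when $v$ and $\sqrt d\,v$ are independent modulo $p$. This means that $v\bmod p$ lies in neither of the eigenlines $E[\mathfrak p]$ and $E[\bar{\mathfrak p}]$. By (4), we may therefore define
$$h'_A=\sum_{E\in Z}\ \sum_{\substack{|D|=p\\ D\ne E[\mathfrak p],\,E[\bar{\mathfrak p}]}}\big[E/D,\ E[p]/D,\ \Theta\circ(Q_E)_D\big].$$
This divisor has coefficients in $\mathcal C_A$, and it is $G_K$-invariant by (2). Let $h'_r$ be the same sum with the coefficients $(Q_E^r)_D\in\mathcal L_r$.

**Step 2: functions and polynomials give the same quotient.** For any of our sheaves of $R$-modules $\mathcal F$ on $Y'$, let $H_{\mathbf f}(\mathcal F)$ be the quotient of $H(\mathcal F)$ by the images of
$$U-\mathbf a_p,\qquad T_\ell-\mathbf a_\ell\ \ (\ell\nmid Np),\qquad b-1\ \ (b\in B).$$
Suppose that $\Theta(a)=a^r$ in $A$ for all $a\in\mathbb Z_p^\times$. Evaluating polynomials gives a map $\iota:\mathcal L_r\otimes A\to\mathcal C_A$. It commutes with our operators and sends $h'_r$ to $h'_A$. We claim that it induces an isomorphism
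$$H_{\mathbf f}(\mathcal L_r\otimes A)\simeq H_{\mathbf f}(\mathcal C_A). \tag{5}$$

A subgroup $D\neq C$ of order $p$ is generated by some $e_1+ue_2 \bmod p$. The map $\varphi_D$ identifies ${\rm Ta}(E/D)$ with the lattice with basis $e_1+ue_2,\ pe_2$. In this basis $F_D(t)=F(u+pt)$. Thus every coefficient map in the correspondence $U^n$ has the form
$$F(t)\longmapsto F(u+p^nt),\qquad u\in\mathbb Z_p.$$
There are two consequences.

- If $p^nA=0$, this map sends a polynomial $F$ to the constant $F(u)$. So it kills $\ker\iota$.
- It sends $\mathcal C_A^{(n)}$ to constant functions of $t$. These lie in ${\rm im}\,\iota$.

Cohomology commutes with increasing unions. So $U$ is locally nilpotent on all geometric cohomology groups of $\ker\iota$ and ${\rm coker}\,\iota$. By the long exact sequences, it is locally nilpotent on the kernels and cokernels of both maps
$$H(\mathcal L_r\otimes A)\to H({\rm im}\,\iota)\to H(\mathcal C_A).$$
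Since $\mathbf a_p$ is a unit, $U-\mathbf a_p$ is bijective on these kernels and cokernels. By the snake lemma, both maps become isomorphisms modulo the image of $U-\mathbf a_p$. Imposing the remaining relations gives (5).

**Step 3: the module.** Put $M_A=H_{\mathbf f}(\mathcal C_A)$. Right exactness gives $M_A\otimes_AA'=M_{A'}$. The module $M_{R/\mathfrak m}$ is finite, by (5) with $r=k/2-1$. By Nakayama's lemma for complete rings [EGA, $0_{\rm I}$, 7.2.9], the module
$$M=\varprojlim_n M_{R/\mathfrak m^n}$$
is finitely generated, and $M\otimes_RA=M_A$ for every $A$. Continuous $H^1$ commutes with inverse limits of finite modules. So the compatible classes $\delta(h'_A)$ define a class $c\in H^1(K,M)$.

Let $\nu\in X^+$ and put $\mathcal O=\nu(R)$, a finite $\mathbb Z_p$-algebra. By (3), we can apply (5) to each $A=\mathcal O/p^n$. Passing to the limit gives
$$M\otimes_R\mathcal O\simeq H_{\mathbf f}(\mathcal L_r\otimes\mathcal O),\qquad c\longmapsto\delta(h'_r). \tag{6}$$

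**Step 4: return to level $N$.** Put $g=f_\nu$, $\alpha=\nu(\mathbf a_p)$ and $\beta=p^{2r+1}/\alpha$, so that $a_p(g)=\alpha+\beta$. By (6) and (F1), $M_\nu$ is the cokernel of $U-\alpha$ on $V_g\oplus V_g$. By (1),
$$(U-\alpha)(x,y)=\big(\beta x-y,\ \alpha(\beta x-y)\big).$$
So $(x,y)\mapsto\alpha x-y$ identifies $M_\nu$ with $V_g$.

It remains to compute $\pi_1h'_r$ and $\pi_2h'_r$. For $D=E[\mathfrak p]$, the isogeny $\varphi_D$ is $\mathcal O_K$-linear of degree $p$, so $(Q_E)_D=p\,Q_{E/D}$. Also, $E\mapsto E/E[\mathfrak p]$ permutes $Z$. The same holds for $\bar{\mathfrak p}$.

The two subgroups omitted from $h'_r$ therefore contribute $2p^rh_r$ to $T_ph_r$. Under $\pi_2$, each of the other $p-1$ subgroups gives multiplication by $p$, as in (1). Hence
$$\pi_1h'_r=(T_p-2p^r)h_r,\qquad \pi_2h'_r=(p-1)p^{2r}h_r .$$
By (F2),
$$c_\nu=\big(\alpha(\alpha+\beta-2p^r)-(p-1)p^{2r}\big)\,\xi_g=(\alpha-p^r)^2\,\xi_g.\qquad\blacksquare$$

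## 4. One determinant

**Proposition 3.** *If $\xi_f\ne0$, then $\xi_{f_\nu}\neq0$ for almost all $\nu\in X^+$.*

*Proof.* Each weight carries finitely many $\nu$, and at least one, so $X^+$ is infinite. A nonzero element of $R$ divides a nonzero element of $\Lambda$, because $R$ is a domain integral over $\Lambda$. By Weierstrass preparation, it is therefore killed by only finitely many $\nu$.

Take $M$ and $c$ from Proposition 2. Since $\dim M_{\nu_0}=2$, Nakayama's lemma gives $s\in R$ with $\nu_0(s)\ne0$ and a surjection $R[1/s]^2\to M[1/s]$. By dimension, this is an isomorphism at every $\nu\in X^+$ with $\nu(s)\neq0$. The coordinates of an element of its kernel are thus killed by infinitely many $\nu$, so they are zero. Hence $M[1/s]$ is free of rank two.

Let $\rho:G_K\to{\rm GL}_2(R[1/s])$ be the resulting representation, and represent $c$ by a cocycle. The class $c_\nu$ vanishes exactly when the linear system
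$$(\rho(\sigma)-1)\,x=c(\sigma)\qquad(\sigma\in G_K),$$
in two unknowns, becomes solvable after applying $\nu$.

At $\nu_0$ the coefficient matrix has rank $2$, because $V_f^{G_K}=0$. The system has no solution there, because $\xi_f\ne0$. So some $3\times3$ minor $\Delta\in R[1/s]$ of the augmented matrix has $\nu_0(\Delta)\ne0$.

It follows that $\nu(\Delta)\ne0$ for almost all $\nu\in X^+$. For these $\nu$ the system has no solution. Thus $c_\nu\ne0$, and so $\xi_{f_\nu}\ne0$. ∎

## 5. Root numbers and the proof of Theorem 1

Write $W(g)=(-1)^{r_{\rm an}(g)}$ for the root number.

**Lemma 4.** *If $\nu\in X$ has weight $k+j(p-1)$, then $W(f_\nu)=\left(\frac{-N}p\right)^jW(f)$.*

*Proof.* In weight $\kappa$ we have $W(g)=(-1)^{\kappa/2}w(g)$, where $w(g)=\pm1$ is the eigenvalue of the Fricke involution $w$. This involution acts on geometric modular forms [K] of even weight and level $\Gamma_0(N)$, over any $\mathbb Z[1/N]$-algebra, by
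$$(wg)(E,D,\theta)=N^{\kappa/2}\,g(E/D,\ E[N]/D,\ \varphi_D^*\theta).$$
Here $D$ is cyclic of order $N$ and $\theta$ is a basis of the invariant differentials. The action is multiplicative.

The Hasse invariant ${\rm Ha}$ has weight $p-1$ and $q$-expansion $1$, and it is preserved by isogenies of degree prime to $p$. Hence
$$w\,{\rm Ha}=N^{(p-1)/2}\,{\rm Ha}=\left(\tfrac Np\right){\rm Ha}.$$

Ordinary $p$-stabilization does not change the reduction of a $q$-expansion. Since $R$ is local, the reductions $\bar f_\nu$ and $\bar f$ therefore have the same $q$-expansion, up to an automorphism $\tau$ of $\overline{\mathbb F}_p$. The $q$-expansion principle gives $\bar f_\nu={\rm Ha}^j\bar f^{\,\tau}$. (If $j<0$, move the power of ${\rm Ha}$ to the other side.)

Since $p$ is odd, applying $w$ gives $w(f_\nu)=\left(\frac Np\right)^jw(f)$. Finally, $(-1)^{(\kappa-k)/2}=\left(\frac{-1}p\right)^j$. ∎

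**Proof of Theorem 1.** (a) By (R),
$$L'(f/K,k/2)=L'(f,k/2)\,L(f\otimes\varepsilon,k/2)\ne0.$$
So $z_f\ne0$ by (F3), and $\xi_f\neq0$ by (AJ).

By Proposition 3, for almost all $\nu\in X^+$ we have $\xi_{f_\nu}\ne0$, and hence $z_{f_\nu}\ne0$. For these $\nu$, (H) and (F3) give $L'(f_\nu/K,\kappa/2)\ne0$. By Lemma 4, $W(f_\nu)=-1$, so $L(f_\nu,\kappa/2)=0$. Therefore
$$0\neq L'(f_\nu/K,\kappa/2)=L'(f_\nu,\kappa/2)\,L(f_\nu\otimes\varepsilon,\kappa/2),$$
and $r_{\rm an}(f_\nu)=1$.

(b) Apply (a) also to $f_{\nu_1}$, for which the roles of $X^+$ and $X^-$ are exchanged.

(c) Lemma 4 gives $W(f_\nu)=+1$ for every $\nu\in X^-$. ∎

## 6. The correction is necessary

Take $N=3$, $k=10$ and $p=5$. Put
$$G(z)=\frac{9E_4(3z)-E_4(z)}8=1-30q-270q^2-570q^3-2190q^4-\cdots,$$
$$f=\eta(z)^6\eta(3z)^6\,G(z)=q-36q^2-81q^3+784q^4-1314q^5+\cdots.$$

**It is a non-CM newform.** The space $S_{10}(\Gamma_0(3))=\eta(z)^6\eta(3z)^6M_4(\Gamma_0(3))$ is two-dimensional and new. The involution $w$ negates $\eta(z)^6\eta(3z)^6$ and exchanges $E_4(z)$ with $9E_4(3z)$. So $f$ spans the $+1$ eigenspace of $w$, and is a newform with $W(f)=-1$. It is the form 3.10.a.a in the LMFDB. Its level is square-free, so it has no CM.

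**Its analytic rank is one.** The relation $wG=-G$ gives $G(i/\sqrt3)=0$. All nonconstant coefficients $-30(\sigma_3(n)-9\sigma_3(n/3))$ of $G$ are negative, so $G(iy)$ is strictly increasing in $y$. Thus $f(iy/\sqrt3)>0$ for $y>1$. The derivative of the completed $L$-function at $s=5$ is
$$2\int_1^\infty f(iy/\sqrt3)\,y^4\log y\,dy>0 .$$

**The prime $5$ is allowed in [V].** It is ordinary, since $5\nmid1314$. Frobenius at $2$ has characteristic polynomial
$$x^2+36x+512\equiv x^2+x+2\pmod 5.$$
This has no root in $\mathbb F_5$, so the residual representation is irreducible.

**The printed conclusion fails.** We have $\left(\frac{-3}5\right)=-1$. The members of the $5$-adic family of weights $14,22,30,\dots$ have trivial character, and by Theorem 1(c) they all have even analytic rank.
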